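\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\title{Hyperbolic Volume of Random Alternating Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the hyperbolic volume of the alternating link drawn on a uniform prime diagram with $n$ crossings, divided by $n$, converges in probability to a constant. Closing an infinite blossoming tree gives local convergence of the diagrams at a polynomial rate. We transfer this convergence to the volume through $L^2$-torsion, using a bound on the small spectrum that holds for every hyperbolic alternating link. The same argument proves the volume density conjecture of Champanerkar, Kofman and Purcell along F{\o}lner sequences with a polynomial rate.
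\end{abstract}

\section{Introduction}

By a theorem of Menasco~\cite{Men84}, the complement of a prime alternating link is hyperbolic, unless the link is a torus link. Much work has since gone into reading the volume of this complement from the diagram. Lackenby~\cite{Lac04} showed that the twist number determines it up to a bounded factor, and Agol, Storm and Thurston~\cite{AST07} improved the lower bound.

Link diagrams are $4$-regular planar maps, so random maps provide a natural model of random links, see the survey~\cite{EZ17}. Obeidin~\cite{Obe16} studied uniform prime alternating diagrams with $n$ crossings. He proved that the expected volume lies between two linear functions of $n$ with different slopes. This leaves open whether the volume per crossing has a limit, and whether it concentrates.

The same question arises for periodic diagrams. Champanerkar, Kofman and Purcell conjectured that when alternating links converge to a biperiodic alternating link in the F{\o}lner sense, their volume per crossing tends to that of the quotient link in the thickened torus~\cite[Conjecture~6.5]{CKP19}. They treated the square weave and the triaxial link~\cite{CKP16,CKP19}, and Kwon~\cite{Kwo} proved an analogue for fully augmented links. These proofs use explicit right-angled polyhedra, which are not available for a general diagram.

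Our main result, Theorem~\ref{thm:main}, is a law of large numbers for the volume in Obeidin's model. It follows from Theorem~\ref{thm:local}, which states that the volume per crossing converges whenever the diagrams converge locally at a polynomial rate. For biperiodic links, this gives the conjectured upper bound along every F{\o}lner sequence, and the conjectured limit along those with a polynomial rate.

Our starting point is the method used by Tokka~\cite{Tok26} for regular bipartite maps. One encodes the map by a blossoming tree and closes the limiting infinite tree. A recurrent walk along the spine then shows that the closure is local. We apply this method to a bijection of Fusy~\cite{Fus07}. Local convergence of prime diagrams is already known, since they are the medial maps of non-separable maps, which Stufler treated in~\cite{Stu23}. We need the rate, which the spine provides. This is done in Section~\ref{sec:trees}.

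We then express the volume as the logarithm of a determinant, by a theorem of L\"uck and Schick~\cite{LS99}. The spectral measure behind this determinant depends locally on the diagram. As in the work of Lyons on spanning trees~\cite{Lyo05} and in the approximation problem for $L^2$-torsion~\cite{BV13,Luc02}, the difficulty lies near the bottom of the spectrum. Our main new estimate, Proposition~\ref{prop:small}, controls this part up to a power of $n$, and a polynomial rate of local convergence compensates for that loss. This is the subject of Section~\ref{sec:volume}. Section~\ref{sec:persp} lists the questions that remain open.

\section{Definitions and main results}

\subsection{Diagrams}

A \emph{diagram} $D$ is a connected $4$-regular planar map, whose vertices are called \emph{crossings}. Its dual is a quadrangulation $Q$, with one face for each crossing. A diagram with $n\geq 2$ crossings is \emph{prime} if $Q$ has no multiple edges. In that case, the four faces around each crossing are distinct. An \emph{infinite prime diagram} is the dual of an infinite, locally finite planar quadrangulation without multiple edges. A map is \emph{rooted} if one oriented edge is distinguished.

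\paragraph{Volume.}
A finite diagram carries two alternating links, which are mirror images of each other. If $D$ is prime and is not the standard diagram of the $(2,n)$ torus link, their complements are hyperbolic~\cite{Men84}. We then call $D$ \emph{hyperbolic} and write $\vol(D)$ for the volume. For the torus diagram we set $\vol(D)=0$. One always has $\vol(D)\leq v_8n$, where $v_8\approx 3.66$ is the volume of the regular ideal octahedron, see~\cite{CKP16}.

Throughout, $C$ denotes a positive constant that may change from line to line.

\subsection{Local convergence and volume}

Call two crossings neighbours if they lie on a common face of $D$. This defines a distance on crossings. For a crossing $c$, the \emph{ball} $B_R(D,c)$ is the submap of $Q$ formed by the faces dual to the crossings at distance at most $R$ from $c$. These faces are marked, and $c$ is distinguished.

Let $D_n$ be a random diagram with $n$ crossings and $c_n$ a uniform crossing of it. Let $(D_\infty,c_\infty)$ be a random infinite prime diagram with a distinguished crossing. We denote by $\tau_n(R)$ the total variation distance between the laws of $B_R(D_n,c_n)$ and $B_R(D_\infty,c_\infty)$. Formula~\eqref{eq:gamma} below associates a number $\gamma(D_\infty)$ with the law of $(D_\infty,c_\infty)$.

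\begin{theorem}\label{thm:main}
Let $\mathbf{D}_n$ be a uniform rooted prime diagram with $n$ crossings. There is a constant $\gamma\in(0,v_8]$ such that
\[
\frac{\vol(\mathbf{D}_n)}{n}\xrightarrow[n\to\infty]{}\gamma
\]
in probability and in $L^1$. Moreover $\gamma=\gamma(\mathbf{D}_\infty)$, where $\mathbf{D}_\infty$ is the infinite diagram constructed in Section~\ref{sec:trees}.
\end{theorem}

\begin{theorem}\label{thm:local}
Let $D_n$ be a random hyperbolic diagram with $n$ crossings, for $n$ in an infinite set of integers.
\begin{enumerate}
\item If $\tau_n(R)\to0$ for every $R$, then $\limsup\E[\vol(D_n)]/n\leq\gamma(D_\infty)$.
\item If $\tau_n(n^a)\leq n^{-a}$ for some $a>0$ and all large $n$, then $\E[\vol(D_n)]/n\to\gamma(D_\infty)$.
\end{enumerate}
\end{theorem}

Let $\cL$ be an alternating link with an infinite prime diagram in the plane, invariant under a lattice of translations. Let $L\subset\mathbb{T}^2\times(0,1)$ be the quotient link, with $c(L)$ crossings, and assume that its complement $M_L$ is hyperbolic. A \emph{patch} of $\cL$ is a finite union of faces of its dual quadrangulation.

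\begin{corollary}\label{cor:periodic}
Let $D_n$ be a hyperbolic diagram with $n$ crossings whose dual contains a patch of $\cL$. Let $e_n$ be the number of crossings that lie outside the patch or touch its boundary. If $e_n=o(n)$, then
\[
\limsup\frac{\vol(D_n)}{n}\leq\frac{\vol(M_L)}{c(L)}.
\]
If $e_n=O(n^{1-a})$ for some $a>0$, then $\vol(D_n)/n\to\vol(M_L)/c(L)$.
\end{corollary}

We first verify the hypothesis of Theorem~\ref{thm:local} for $\mathbf{D}_n$. The three statements are then proved in Section~\ref{sec:volume}.

\section{Local convergence of prime diagrams}\label{sec:trees}

\subsection{Bijection with blossoming trees}

\paragraph{Closure.}
Here a \emph{blossoming tree} is a plane tree in which every vertex carries exactly one dangling half-edge, its \emph{stem}. Walk clockwise around the tree. Whenever a stem is followed by three sides of edges with no stem between them, extend it to the corner that follows the third side. This creates a face of degree four, and the new edge counts as a side from then on. When no such operation is possible, the remaining stems are attached to two new vertices, which are joined by a last edge.

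\begin{proposition}[\cite{Fus07}, see also~\cite{ABA17}]\label{prop:fusy}
For $n\geq2$, closure is a bijection from blossoming trees with $n$ vertices, together with an orientation of the last edge, to rooted quadrangulations with $n$ faces and no multiple edges.
\end{proposition}

Associating with each stem the face that follows it is a bijection between stems and faces. Let $\mathbf{T}_n$ be a uniform blossoming tree with $n$ vertices and a marked stem. Its closure, with a uniform orientation of the last edge, is therefore dual to $\mathbf{D}_n$ with a uniform marked crossing.

\paragraph{Contour walk.}
The \emph{contour walk} increases by $2$ at each stem and decreases by $1$ along each side of an edge. A stem at which the walk jumps from $\ell$ to $\ell+2$ is attached to the first later corner where the walk equals $\ell-1$, if there is one.

A tree is \emph{planted} if it has one more dangling half-edge, at which its contour starts and ends. In a planted tree, the \emph{label} of a vertex is the value of the walk just before its stem. A tour of a subtree, including its parent edge, has total increment $0$. Hence the corners of a vertex of label $\ell$ have values $\ell$ or $\ell+2$. Its children have label $\ell-1$ if they precede the stem, and $\ell+1$ otherwise.

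\subsection{The infinite tree and its closure}

The generating function $A$ of planted trees satisfies $A=z/(1-A)^2$. Its radius of convergence is $\rho=4/27$, and $A(\rho)=1/3$. Trees with a marked stem are counted by $z/(1-A)$. By Lagrange inversion, the coefficients of these two series are
\[
a_n=\frac{(3n-2)!}{n!\,(2n-1)!}\qquad\text{and}\qquad b_n=\frac{n}{3n-2}\,a_n .
\]

A \emph{pattern of height $h$} is a planted tree $t$ with a marked stem, such that the path from the marked stem to the planting half-edge has $h$ vertices. This path is the \emph{spine}. We write $|t|$ for the number of vertices, and normalize labels so that the marked vertex has label $0$. A tree with a marked stem \emph{has pattern $t$} if it is obtained by gluing a planted tree to the planting half-edge of $t$. For $|t|<n/2$, Stirling's formula gives
\begin{equation}\label{eq:pattern}
\mathbb{P}(\mathbf{T}_n\text{ has pattern }t)=\frac{a_{n-|t|}}{b_n}=3\rho^{|t|}\bigl(1+O(|t|/n)\bigr).
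\end{equation}
For a given height these events are disjoint, because at most one subtree at a given depth has more than $n/2$ vertices.

The weights $3\rho^{|t|}$ form a probability measure on patterns of height $h$. Indeed, the marked vertex with its subtrees has total weight $3A(\rho)=1$. Each further spine vertex with its subtrees has weight $\rho/(1-A(\rho))^3=1/2$ for each of the two possible sides of its stem. Concatenating infinitely many such independent pieces defines an infinite tree $\mathbf{T}_\infty$. The labels along its spine form a simple random walk.

The next lemma is a quantitative counterpart of the continuity of the closure in~\cite{Tok26}.

\begin{lemma}\label{lem:closure}
Suppose that a spine vertex of the pattern $t$ has label at most $-6R-30$. Then the ball of radius $R$ around the marked crossing is the same for all trees with pattern $t$.
\end{lemma}

\begin{proof}
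Let $-\ell$ be the label of this vertex, and shorten the pattern so that it is planted there. The contour walk now starts at $-\ell$, ends at $-\ell+2$, and goes down by unit steps. So every stem at a vertex of label at least $-\ell+3$ is attached inside the pattern, and no stem from outside reaches a corner of value greater than $-\ell$.

At a vertex of label at least $-\ell+3$, the incident edges and their cyclic order are thus determined by the pattern. Labels change by at most $3$ along these edges. This determines $Q$ up to graph distance $2R+9$ from the marked vertex, which is enough.
\end{proof}

The spine labels of $\mathbf{T}_\infty$ are almost surely unbounded below. By the same proof, all its stems are attached and its closure is locally finite. We denote the dual diagram, with its marked crossing, by $(\mathbf{D}_\infty,c_\infty)$.

\begin{proposition}\label{prop:rate}
The diagram $\mathbf{D}_\infty$ is prime, and for $\mathbf{D}_n$ and $\mathbf{D}_\infty$ one has $\tau_n(n^{1/32})\leq Cn^{-1/32}$. Moreover, for every fixed $R$ and every bounded function $\psi$,
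\[
\frac1n\sum_c\psi\bigl(B_R(\mathbf{D}_n,c)\bigr)\longrightarrow\E\,\psi\bigl(B_R(\mathbf{D}_\infty,c_\infty)\bigr)\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
Since $a_k\rho^k=O(k^{-3/2})$, the size $S$ of a piece of $\mathbf{T}_\infty$ satisfies $\E\min(S,m)\leq C\sqrt m$. Its pattern of height $h$ therefore has more than $m$ vertices with probability at most $Ch/\sqrt m$. For $R\geq1$, its spine labels stay above $-6R-30$ with probability at most $CR/\sqrt h$. By~\eqref{eq:pattern} and Lemma~\ref{lem:closure}, for $m<n/2$,
\[
\tau_n(R)\leq C\Bigl(\frac{R}{\sqrt h}+\frac{h}{\sqrt m}+\frac mn\Bigr).
\]
Take $h=\lceil n^{1/8}\rceil$ and $m=\lceil n^{1/2}\rceil$. Primality passes to the local limit.

For the last statement, note that every blossoming tree with $n$ vertices has $3n-2$ corners. Planting $\mathbf{T}_n$ at a uniform corner thus gives a uniform planted tree. This is a conditioned Bienaym\'e--Galton--Watson tree with critical offspring law $4(k+1)3^{-k-2}$, whose stems have independent uniform positions.

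Fix a pattern $t$. The number of stems at which $\mathbf{T}_n$ has pattern $t$ differs by a bounded amount from the number of fringe subtrees equal to the planted tree underlying $t$. By the law of large numbers for fringe subtrees~\cite{Ald91,Jan12}, the proportion of such stems converges in probability to a constant. This constant is $3\rho^{|t|}$ by~\eqref{eq:pattern}. It remains to apply this to finitely many patterns of one height that satisfy Lemma~\ref{lem:closure} and have total weight close to $1$.
\end{proof}

\section{Convergence of the volume}\label{sec:volume}

\subsection{The spectral measure of a diagram}

\paragraph{Dehn complex.}
Let $D$ be a prime diagram, finite or infinite, and colour its faces properly in black and white. Its \emph{Dehn complex} $X$ has two vertices, and one edge from the first to the second for each face of $D$. For each crossing, it has a square glued along $bw^{-1}b'w'^{-1}$. Here $b,w,b',w'$ are the faces around the crossing in clockwise order, starting from a black one. Exchanging the colours gives an isomorphic complex.

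For finite $D$, the link exterior collapses onto $X$. The link of each vertex of $X$ is the graph $Q$, which is simple and bipartite. Hence the universal cover $\Xt$ is a CAT(0) square complex, an observation that goes back to Weinbaum~\cite{Wei71}, see~\cite[Chapter~II.5]{BH99}. In particular, an edge loop of length $\ell$ in $\Xt$ bounds a disc diagram with at most $\ell^2$ squares.

\paragraph{Spectral measure.}
Let $\partial_2$ and $\partial_1$ be the boundary maps of $\Xt$. An edge corresponding to the face $f$ lies in $\deg f$ squares. Let $W$ be the diagonal operator that multiplies such an edge by $1/(4\deg f)$, and set
\[
\Delta=\partial_2^*W\partial_2\qquad\text{on }\ell^2(\text{squares of }\Xt).
\]
The Cauchy--Schwarz inequality gives $0\leq\Delta\leq1$. For a crossing $c$, let $\mu_c$ be the spectral measure of $\Delta$ at any lift of its square. This is a probability measure on $[0,1]$. For $0\leq\eta<1$, define
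\[
V_\eta(D,c)=3\pi\Bigl(\int\log\max(x,\eta)\,\mu_c(dx)+\sum_{f\ni c}\frac{\log(4\deg f)}{\deg f}\Bigr),
\]
where the sum is over the four faces around $c$. These quantities are uniformly bounded above, and they decrease to $V_0$ as $\eta\downarrow0$. We set
\begin{equation}\label{eq:gamma}
\gamma(D_\infty)=\E\,V_0(D_\infty,c_\infty).
\end{equation}

\begin{lemma}\label{lem:formula}
For every hyperbolic diagram with $n$ crossings,
\[
\Bigl|\vol(D)-\sum_cV_0(D,c)\Bigr|\leq C\log n .
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\pi_1(X)$, and let $\det$ denote the Fuglede--Kadison determinant over $\Gamma$. A finite-volume hyperbolic $3$-manifold is $L^2$-acyclic, and its $L^2$-torsion equals $-\vol/6\pi$, see~\cite{LS99} and~\cite[Theorem~4.3]{Luc02}. Thus
\[
\vol(D)/6\pi=\log\det\partial_2-\log\det\partial_1 .
\]
Replace the boundary maps by $\partial_2'=W^{1/2}\partial_2$ and $\partial_1'=\partial_1W^{-1/2}$. This chain isomorphism adds $\log\det W^{1/2}=-\frac12\sum_f\log(4\deg f)$ to the right-hand side~\cite[Section~3.3]{Luc02}. Since $\partial_2'$ is injective, $2\log\det\partial_2'=\sum_c\int\log x\,\mu_c(dx)$. We obtain
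\[
\vol(D)=\sum_cV_0(D,c)-6\pi\log\det\partial_1' .
\]
The operator $\partial_1'\partial_1'^*$ is a $2\times2$ matrix over $\Z\Gamma$ of norm at most $Cn$. Its determinant is at most $(Cn)^2$, and at least $1$ because $\Gamma$ is residually finite~\cite[Theorem~13.3]{Luc02}.
\end{proof}

\begin{lemma}\label{lem:moments}
For $k\geq1$ and $0<\eta<1$, there is a function of $B_{20k^2}(D,c)$, bounded by $C/\eta$, that differs from $V_\eta(D,c)$ by at most $C/(k\eta)$ for all prime diagrams.
\end{lemma}

\begin{proof}
The $k$-th moment of $\mu_c$ is a sum over the sequences $c=c_0,f_1,c_1,\dots,f_k,c_k=c$ of incident crossings and faces whose lift to $\Xt$ is closed. The weight of a sequence depends only on these incidences and on the degrees of the $f_i$.

The lift is closed exactly when a certain edge loop, of length at most $4k$ and contained in the squares $c_i$, is null-homotopic. In that case the loop bounds a disc diagram with at most $16k^2$ squares. Each of them is joined to the loop by a chain of adjacent squares, so its crossing lies within distance $k+16k^2$ of $c$. The ball of radius $20k^2$ therefore determines the moments of order at most $k$.

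The function $\log\max(x,\eta)$ is $1/\eta$-Lipschitz on $[0,1]$. By Jackson's theorem, it is within $C/(k\eta)$ of a polynomial of degree $k$.
\end{proof}

To remove the truncation, we need the following estimate.

\begin{proposition}\label{prop:small}
There is an absolute constant $K$ such that, for every hyperbolic diagram with $n$ crossings, every crossing $c$ and every $\lambda\in(0,1]$,
\[
\mu_c([0,\lambda])\leq n^K\lambda^{1/9}.
\]
\end{proposition}

The proof compares $\Xt$ with hyperbolic space. It involves no random maps and is given in Appendix~\ref{app}.

\subsection{Proof of Theorem~\ref{thm:local}}

Write $v_n(\eta)=\E V_\eta(D_n,c_n)$ and $v_\infty(\eta)=\E V_\eta(D_\infty,c_\infty)$. By Lemma~\ref{lem:formula}, we have $\E[\vol(D_n)]/n=v_n(0)+o(1)$. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:compare}
|v_n(\eta)-v_\infty(\eta)|\leq\frac C\eta\Bigl(\frac1k+\tau_n(20k^2)\Bigr).
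\end{equation}
Under the first hypothesis, $v_n(0)\leq v_n(\eta)\to v_\infty(\eta)$ for each $\eta>0$. By monotone convergence, $v_\infty(\eta)\to\gamma(D_\infty)$ as $\eta\downarrow0$. This proves the first statement. Since volumes are non-negative, it also shows that $\gamma(D_\infty)$ is finite.

Under the second hypothesis, take $k=\lceil n^{a/3}\rceil$ and $\eta_n=n^{-a/6}$. By~\eqref{eq:compare}, both $v_n(\eta_n)$ and $v_n(\sqrt{\eta_n})$ tend to $\gamma(D_\infty)$. On the other hand,
\[
v_n(\sqrt{\eta_n})-v_n(\eta_n)\geq\frac{3\pi}{2}\log(1/\eta_n)\,\E\mu_{c_n}([0,\eta_n]).
\]
Hence $\E\mu_{c_n}([0,\eta_n])=o(1/\log n)$. Proposition~\ref{prop:small} now gives
\begin{align*}
0\leq v_n(\eta_n)-v_n(0)&=3\pi\int_0^{\eta_n}\E\mu_{c_n}([0,x])\,\frac{dx}x\\
&\leq3\pi\int_0^{n^{-9K-9}}n^Kx^{1/9}\,\frac{dx}x+C\log n\;\E\mu_{c_n}([0,\eta_n]).
\end{align*}
Both terms tend to $0$, so $v_n(0)\to\gamma(D_\infty)$. \qed

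\subsection{Proof of Theorem~\ref{thm:main}}

The probability that $\mathbf{D}_n$ is the torus diagram is exponentially small, and on this event we may replace it by any hyperbolic diagram of the same size. Proposition~\ref{prop:rate} and Theorem~\ref{thm:local} give $\E[\vol(\mathbf{D}_n)]/n\to\gamma:=\gamma(\mathbf{D}_\infty)$. We have $\gamma\leq v_8$, and $\gamma>0$ by~\cite[Theorem~1.1]{Obe16}.

Fix $\eta>0$. By Lemma~\ref{lem:formula},
\[
\frac{\vol(\mathbf{D}_n)}n\leq\frac1n\sum_cV_\eta(\mathbf{D}_n,c)+o(1).
\]
By Lemma~\ref{lem:moments} and Proposition~\ref{prop:rate}, the right-hand side converges in probability to $v_\infty(\eta)$. Letting $\eta\downarrow0$, we see that the positive part of $\vol(\mathbf{D}_n)/n-\gamma$ tends to $0$ in probability. This variable is bounded and its mean tends to $0$, so it tends to $0$ in $L^1$. \qed

\subsection{Proof of Corollary~\ref{cor:periodic}}

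Let $D_\infty$ be the diagram of $\cL$, with $c_\infty$ uniform in a fundamental domain. Its balls of radius $R$ contain $O(R^2)$ crossings. The numbers of crossings of the patch in two different orbits differ by $O(e_n)$. Hence $\tau_n(R)=O(R^2e_n/n)$, and by Theorem~\ref{thm:local} we only have to compute $\gamma(D_\infty)$.

The compact core of $M_L$ is built from collars of the two tori $\mathbb{T}^2\times\{0,1\}$ by attaching a $1$-handle for each face and a $2$-handle for each crossing. There are $c(L)$ handles of each kind. In the universal cover, the chain complex relative to these tori consists of the single map $\partial_2$ of the complex $\Xt$ associated with $D_\infty$. The tori are incompressible, so they are $L^2$-acyclic with zero torsion. The sum formula~\cite[Theorem~3.35]{Luc02} and the theorem of L\"uck and Schick show that $\partial_2$ is injective and that $\vol(M_L)=6\pi\log\det\partial_2$, over $\pi_1(M_L)$. Multiplying this square matrix by $W^{1/2}$, as in Lemma~\ref{lem:formula}, gives $\vol(M_L)=c(L)\gamma(D_\infty)$. \qed

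\section{Perspectives}\label{sec:persp}

\paragraph{Local convergence without a rate.}
We have not proved the lower bound in the conjecture of~\cite{CKP19} for arbitrary F{\o}lner sequences. The rate is used only to absorb the factor $n^K$ in Proposition~\ref{prop:small}. A bound $\frac1n\sum_c\mu_c([0,\lambda])\leq C\lambda^\alpha$, with absolute constants $C$ and $\alpha>0$, would remove this assumption.

\paragraph{Other random links.}
Theorem~\ref{thm:local} applies to any model with a polynomial rate of local convergence. Natural candidates are the links whose Tait graphs are the regular bipartite maps of~\cite{Tok26}. Diagrams conditioned to have a single component would require a local limit theorem that we do not have. The value of $\gamma$ and the order of the fluctuations also remain open.

\appendix
\section{Hyperbolic geometry and proof of Proposition~\ref{prop:small}}\label{app}

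Fix a hyperbolic diagram $D$ with $n$ crossings, and let $M=\HH/\Gamma$ be the link complement. A quantity is called \emph{polynomial} if it is at most $n^C$ for an absolute constant $C$. The \emph{norm} of a finite chain is its $\ell^1$ norm.

We first map $\HH$ to $\Xt$ with polynomial stretch, and deduce that crossing arcs have polynomial length. Hodge theory in $\HH$ then shows that each crossing arc is homologous to a chain of small $\ell^2$ norm.

\subsection{Definitions and notation}

\paragraph{Polyhedra and flats.}
The two checkerboard surfaces cut $M$ into two ideal polyhedra, see~\cite{Lac04,Pur20}. The boundary of each polyhedron is a copy of $D$, its edges are crossing arcs, and $X$ is the dual spine. Let $\cP$ be the $2$-complex whose vertices are the \emph{cusps}, that is, the parabolic fixed points of $\Gamma$, and whose edges and $2$-cells are the lifted crossing arcs and faces.

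The vertices, edges and squares of $\Xt$ correspond to the lifted polyhedra, faces and arcs. We use the same letter for a square and its arc. With suitable orientations, the boundary map of $\cP$ from faces to arcs is $\partial_2^*$.

We write $d$ for the graph distance on the vertices of $\Xt$. It counts separating hyperplanes. The hyperplanes correspond to the lifts of the checkerboard surfaces and inherit their colours. Two hyperplanes of the same colour never cross.

The polyhedra, faces and arcs incident to a cusp $p$ form a square grid. It maps to $\Xt$ by a local isometry, since each face of $Q$ is bounded by an induced $4$-cycle. It is therefore embedded as a convex subcomplex $F_p$, on which the stabilizer $\Gamma_p\cong\Z^2$ acts by translations. In particular, the ideal vertices of a polyhedron are distinct cusps. A square lies in $F_p$ exactly when $p$ is one of the two ends of its arc.

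\begin{lemma}\label{lem:flat}
If $\alpha\in\Gamma_p$ translates $F_p$ by a vector with two non-zero coordinates, then $d(v,F_p)\leq d(v,\alpha v)$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $H$ be a hyperplane separating $v$ from $F_p$, and let $u$ be the vertex of $F_p$ nearest to $v$. Some hyperplane $H'$ with the colour of $H$ separates $u$ from $\alpha u$. As $H'$ crosses $F_p$, it separates neither $v$ from $u$ nor $\alpha v$ from $\alpha u$. If $H$ did not separate $v$ from $\alpha v$, these four vertices would occupy the four quadrants of $H$ and $H'$. The two hyperplanes would then cross, which is impossible.
\end{proof}

\paragraph{Fillings.}
Let $\Xh$ be obtained from $\Xt$ by attaching, for each cusp $p$, a cone with apex $p$ over the $1$-skeleton of $F_p$.

\begin{lemma}\label{lem:fill}
\begin{enumerate}
\item Let $z$ be a finite $1$-cycle of $\Xh$ whose vertices, other than cusps, lie within distance $\ell\geq1$ of a vertex $v$. Then $z$ bounds a chain of norm at most $C\ell^2\|z\|_1$.
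\item There is an equivariant chain map $\iota$ from $\Xh$ to $\cP$ that fixes the cusps and sends each cell to a chain of polynomial norm. If $s$ is an arc from $p$ to $q$ and $v$ is a corner of its square, then $\iota([p,v]+[v,q])-s$ bounds a chain of polynomial norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Join each vertex of $z$ in $\Xt$ to $v$ by a geodesic, and join each cusp of $z$ to $v$ through one of its neighbours in $z$. Each edge of $z$ then closes up into a loop, and $z$ is the corresponding combination of these loops. A passage through a cusp $p$ can be replaced by a geodesic of $F_p$, at the cost of at most $2\ell$ triangles. What remains is a loop of $\Xt$ of length at most $4\ell$. This proves the first statement.

We define $\iota$ on orbit representatives of the cells other than cusps, on which $\Gamma$ acts freely. Let $\iota(v)$ be an ideal vertex of the polyhedron $v$. Send an edge $[v,p]$ to a simple path from $\iota(v)$ to $p$ in this polyhedron. For an edge $[v,v']$ of $\Xt$, choose a vertex of the dual face, and join it to $\iota(v)$ and $\iota(v')$ by simple paths in the two polyhedra.

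Consider a square or a cone triangle. The faces dual to its edges in $\Xt$ have a common cusp. Insert detours to this cusp along these faces. The image of the boundary becomes a sum of at most four closed paths of length $O(n)$, each in the boundary sphere of one polyhedron. Each of them bounds a chain of norm $O(n^2)$, which defines $\iota$ on $2$-cells. Finally, $\iota([p,v]+[v,q])-s$ is a closed path of the same kind.
\end{proof}

\subsection{From hyperbolic space to the Dehn complex}

The next proof uses the area of the straightened checkerboard surfaces, which served to bound cusp sizes in~\cite{ACF06}.

\begin{lemma}\label{lem:map}
For every $r\in(0,1]$, there is an equivariant map $g_r$ from $\HH$ to the vertices of $\Xt$ with the following property. If $x$ and $x'$ are at distance at most $r$ and the ball $B(x,2r)$ embeds in $M$, then
\[
d\bigl(g_r(x),g_r(x')\bigr)\leq Cn/r^2 .
\]
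\end{lemma}

\begin{proof}
Cut each face into ideal triangles, collapse the bigons, and straighten. This is a proper homotopy from the checkerboard surfaces to pleated surfaces of total area $\pi\sum_f(\deg f-2)=2\pi(n-2)$. For a hyperplane $H$, let $S_H\subset\HH$ be the embedded lift and $S_H'$ its straightening. The two sides of $S_H$ correspond to the two half-spaces of $H$.

For almost every $y\in\HH$, define a half-space $\xi_y(H)$ as follows. Take the side of $S_H$ containing $y$, and switch it if the lifted homotopy from $S_H$ to $S_H'$ has odd degree at $y$. Then $\xi_y(H)=\xi_{y'}(H)$ whenever the segment $[y,y']$ misses $S_H'$. For a vertex $v$ of $\Xt$, set
\[
\Phi_x(v)=\E\,\#\{H:\ v\notin\xi_y(H)\},\qquad y\text{ uniform in }B(x,r).
\]
This is finite, since by properness only finitely many lifted homotopies meet a given ball. The family $(\Phi_x)$ is equivariant, and $\Phi_x(u)+\Phi_x(v)\geq d(u,v)$.

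Let $x,x'$ be as in the statement, and let $y,y'$ be independent and uniform in their balls of radius $r$. The geodesic through $y$ and $y'$ has density at most $C/r^2$ with respect to the invariant measure on geodesics. The surfaces $S_H'$ have total area at most $2\pi n$ inside $B(x,2r)$. By Crofton's formula, the segment $[y,y']$ meets at most $Cn/r^2$ of them on average. Hence
\begin{equation}\label{eq:crofton}
\|\Phi_x-\Phi_{x'}\|_\infty\leq Cn/r^2 .
\end{equation}

To turn $\Phi_x$ into a vertex, let $d'$ be the graph distance obtained by adding the diagonals of all squares, so that $d/2\leq d'\leq d$. We use two known facts.
\begin{itemize}
\item Every family of pairwise intersecting $d'$-balls has a common vertex~\cite{BvV91,Helly}.
\item To every function $\Phi$ with $\Phi(u)+\Phi(v)\geq d'(u,v)$, one can associate a function $\bar\Phi$ with $\bar\Phi(v)=\sup_u\bigl(d'(u,v)-\bar\Phi(u)\bigr)$. This operation is $1$-Lipschitz for the uniform norm and commutes with isometries. It is due to Dress, see~\cite[Section~3]{Lan13}.
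\end{itemize}
The balls with centre $u$ and radius $\lceil\bar\Phi_x(u)\rceil$ intersect pairwise, and a common vertex $v$ satisfies $\bar\Phi_x(v)\leq1$. Choose such a vertex $g_r(x)$ equivariantly. Then
\[
d'\bigl(g_r(x),g_r(x')\bigr)\leq\bar\Phi_x(g_r(x))+\bar\Phi_x(g_r(x'))\leq2+\|\Phi_x-\Phi_{x'}\|_\infty ,
\]
and we conclude by~\eqref{eq:crofton}.
\end{proof}

Fix a Margulis constant so small that the lifts of the components of the thin part are at distance at least $1$ from each other. We will use twice that a flat torus with systole at least $1/C$ and area at most $Cn$ has a basis of loops of length $O(n)$.

\begin{lemma}\label{lem:systole}
Every closed geodesic of $M$ has length at least $n^{-C}$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Gamma$ represent a shortest closed geodesic, of length $\ell$. We may assume that $\ell$ is so small that its Margulis tube has radius $R\geq1$. The boundary torus has systole at least $1/C$. Its area $2\pi\ell\sinh R\cosh R$ is at least $1/C$, and at most $Cn$ because the tube has volume $\pi\ell\sinh^2R\leq v_8n$.

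Take a basis $\beta_1,\beta_2$ of loops of length $O(n)$ on this torus, representing $\alpha^{j_1}$ and $\alpha^{j_2}$. Apply Lemma~\ref{lem:map} along these loops, with $r$ an absolute constant. We get a vertex $v$ with $d(v,\alpha^{j_i}v)\leq Cn^2$.

An axis of $\alpha$ in $\Xt$ crosses some hyperplane transversally, and so crosses all its translates under $\langle\alpha\rangle$, which are distinct. Hence $\lim_k d(v,\alpha^kv)/k\geq1$, and subadditivity gives $|j_i|\leq Cn^2$. The meridian of the tube is $\pm(j_2\beta_1-j_1\beta_2)$, so $2\pi\sinh R\leq Cn^3$. The lower bound on the area now gives $\ell\geq n^{-6}/C$.
\end{proof}

\paragraph{A net.}
Let $O_p$ be the open horoball of the thin part at the cusp $p$, and let $\Omega=\HH\setminus\bigcup_pO_p$. By Lemma~\ref{lem:systole}, there is $\varepsilon\leq1/100$, with $1/\varepsilon$ polynomial, such that all balls of radius $2\varepsilon$ centred within distance $1$ of $\Omega$ embed in $M$. Let $Y$ be the lift of a maximal $\varepsilon$-separated subset of $\Omega/\Gamma$. By the volume bound, it has polynomially many orbits.

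The torus $\partial O_p/\Gamma_p$ has a basis $\alpha_1,\alpha_2$ of length $O(n)$. One of $\alpha_1$, $\alpha_2$, $\alpha_1\alpha_2$ satisfies the hypothesis of Lemma~\ref{lem:flat}. By Lemma~\ref{lem:map}, the distance from $g_\varepsilon(y)$ to $F_p$ is therefore polynomial when $y\in Y$ is within $2\varepsilon$ of $O_p$. For such $y$, let $g(y)$ be the vertex of $F_p$ nearest to $g_\varepsilon(y)$. For all other $y\in Y$, set $g(y)=g_\varepsilon(y)$. Then $g$ is equivariant, and
\begin{equation}\label{eq:lip}
d\bigl(g(y),g(y')\bigr)\text{ is polynomial for all }y,y'\in Y\text{ at distance at most }1 .
\end{equation}

Choose an equivariant smooth partition of unity $(\varphi_u)$ on $\HH$, indexed by $Y$ and the cusps, with gradients at most $C/\varepsilon$. We require that $\varphi_y$ vanishes outside $B(y,2\varepsilon)$ and that $\varphi_p$ vanishes outside $O_p$. The cover by these open balls and horoballs has bounded multiplicity. We denote its nerve by $\cN$.

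\subsection{Length of crossing arcs}

\begin{lemma}\label{lem:arc}
Let $s$ be a crossing arc from $p$ to $q$. There is a sequence $y_0,\dots,y_m$ in $Y$, with $m$ polynomial and steps of length at most $4\varepsilon$, such that $y_0$ is within $2\varepsilon$ of $O_p$ and $y_m$ is within $2\varepsilon$ of $O_q$. Moreover, every $g(y_i)$ is at polynomial distance from the square $s$.
\end{lemma}

\begin{proof}
For $x\in\Omega$, let $G(x)$ be the barycentre, in the CAT(0) space $\Xt$, of the points $g(y)$ with weights $\varphi_y(x)$. The map $G$ is continuous and equivariant, and it sends each horosphere to the corresponding flat. Its restriction $\partial O_p\to F_p$ covers a homotopy equivalence of tori, so it is proper of degree $\pm1$.

For $y\in Y$, let $K_y$ be the smallest convex subcomplex containing the vertices $g(y')$ with $y'$ within $4\varepsilon$ of $y$. It contains $G(B(y,2\varepsilon)\cap\Omega)$. By~\eqref{eq:lip}, it is crossed by polynomially many hyperplanes. Its diameter is thus polynomial, and so is its number of squares, since a square is determined by its two hyperplanes. As $Y$ has polynomially many orbits and $\Gamma$ acts freely on squares, the set $Y_s=\{y:\ s\subset K_y\}$ has polynomial size.

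Let $o$ be the centre of $s$ and $Z=G^{-1}(o)$. This set is covered by the balls $B(y,2\varepsilon)$ with $y\in Y_s$, so it is compact. It meets $\partial\Omega$ only in $\partial O_p\cup\partial O_q$. It is enough to show that one component of $Z$ meets both horospheres, for we can then extract the sequence from the balls covering this component.

Suppose that there is no such component. Then $Z$ is a disjoint union of compact sets $Z_1$ and $Z_2$, where $Z_1$ misses $\partial O_q$ and $Z_2$ misses $\partial O_p$. Take a compact $3$-manifold $U\subset\Omega$ that is a neighbourhood of $Z_1$ in $\Omega$ and avoids $Z_2$. The closed surface $\partial U$ meets $Z$ exactly in $Z\cap\partial O_p$. Hence $G_*[\partial U]=\pm1$ in $H_2(\Xt,\Xt\setminus\{o\})\cong\Z$. This class vanishes because $\partial U$ bounds $U$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}

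\paragraph{A chain map.}
Map $\cN$ to $\Xh$ equivariantly, in degrees at most $2$, as follows. Send $y$ to $g(y)$ and fix the cusps. Send $[y,y']$ to a geodesic edge path, and $[y,p]$ to the edge $[g(y),p]$. Fill the triangles by Lemma~\ref{lem:fill}. Composing with $\iota$ gives a chain map $\Psi$ from $\cN$ to $\cP$.

The edges and triangles of $\cN$ form polynomially many free orbits, and their images have polynomial norm. So $\Psi$ extends to $\ell^2$ chains in degrees $1$ and $2$, with polynomial operator norm.

\paragraph{From forms to chains.}
We use Whitney forms, as in~\cite{Dod77}, and write $\mathrm{d}$ for the exterior derivative. For an edge $uv$ and a triangle $uvw$ of $\cN$, set
\[
\omega_{uv}=\varphi_u\mathrm{d}\varphi_v-\varphi_v\mathrm{d}\varphi_u,\qquad
\omega_{uvw}=2\sum_{\text{cyclic}}\varphi_u\,\mathrm{d}\varphi_v\wedge\mathrm{d}\varphi_w .
\]
These forms are bounded by $C/\varepsilon^2$, and are supported in the balls of the cover with bounded overlap. For an $L^2$ form $\theta$ of degree $1$ or $2$, let $I\theta=\sum_\sigma\langle\theta,\omega_\sigma\rangle\sigma$, where the sum is over simplices of that dimension. Then $I:L^2\to\ell^2$ has polynomial norm. Since $\mathrm{d}\omega_{uv}=\sum_w\omega_{uvw}$, we have $I\mathrm{d}^*=\partial I$ on $2$-forms.

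\paragraph{A flow along the arc.}
Let $s$ be a lift of the crossing $c$, viewed as an arc from $p$ to $q$, and let $J\geq2$ be an integer. Take the sequence of Lemma~\ref{lem:arc}. For $1\leq j\leq J$, let $y_{-j}$ be the point at distance $j$ from $y_0$ on the ray towards $p$. Define $y_{m+j}$ likewise from $y_m$ towards $q$.

Choose independent uniform points $x_i\in B(y_i,\varepsilon)$ and an independent uniform index $j\in\{1,\dots,J\}$. Let $\beta$ be the polygonal path through $x_{-j},\dots,x_{m+j}$. Define a $1$-form $\theta$ by $\langle\theta,\omega\rangle=\E\int_\beta\omega$.

The point at a given fraction of one segment has density at most $C\varepsilon^{-3}$, as one sees by conditioning on the farther endpoint. Also, $\mathrm{d}^*\theta$ is the difference of the densities of the two ends of $\beta$, and each end is uniform on a union of $J$ disjoint balls. Hence
\begin{equation}\label{eq:theta}
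\|\theta\|_1+\|\theta\|_2\leq n^CJ,\qquad\|\mathrm{d}^*\theta\|_2\leq n^CJ^{-1/2}.
\end{equation}

The Whitney forms vanish at depth greater than $2\varepsilon$ in the horoballs. So $I\theta$ is a finite chain of polynomial norm, uniformly in $J$. Its vertices in $Y$ are within distance $1$ of $\{y_0,\dots,y_m\}$, and its boundary is $\sum_u\langle\theta,\mathrm{d}\varphi_u\rangle u=q-p$. Let $v$ be a corner of the square $s$. By~\eqref{eq:lip} and Lemma~\ref{lem:arc}, the first part of Lemma~\ref{lem:fill} applies, with $\ell$ polynomial, to the image of $I\theta$ in $\Xh$ minus $[p,v]+[v,q]$. With the second part, we get
\begin{equation}\label{eq:homologous}
s=\Psi I\theta+\partial_2^*b,\qquad\|b\|_2\leq\|b\|_1\leq n^C .
\end{equation}

\paragraph{End of the proof.}
The Laplacian on functions of $\HH$ has spectrum $[1,\infty)$. On coclosed $1$-forms, its Plancherel measure is a constant multiple of $(1+\nu^2)\,d\nu$, for the eigenvalue $\nu^2$, see~\cite{CH94}. So for $t\leq1/2$, the spectral projection $\Pi_t$ of the Hodge Laplacian $\square$ on $1$-forms onto $[0,t]$ has a kernel bounded by $C\sqrt t$.

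Set $t=J^{-6}$ and $\zeta=\square^{-1}(1-\Pi_t)\theta$. Then $\theta=\Pi_t\theta+\mathrm{d}\mathrm{d}^*\zeta+\mathrm{d}^*\mathrm{d}\zeta$, with
\[
\|\Pi_t\theta\|_2\leq Ct^{1/4}\|\theta\|_1,\qquad
\|\mathrm{d}\mathrm{d}^*\zeta\|_2\leq\|\mathrm{d}^*\theta\|_2,\qquad
\|\mathrm{d}\zeta\|_2\leq t^{-1/2}\|\theta\|_2 .
\]
The middle inequality comes from the spectral gap on functions. Apply $\Psi I$ to this decomposition, and note that $\Psi I\mathrm{d}^*\mathrm{d}\zeta=\partial_2^*\Psi I\mathrm{d}\zeta$. By~\eqref{eq:theta} and~\eqref{eq:homologous},
\[
s=z+\partial_2^*b',\qquad\|z\|_2\leq n^CJ^{-1/2},\qquad\|b'\|_2\leq n^CJ^4 .
\]

Let $E_\lambda$ be the spectral projection of $\Delta$ onto $[0,\lambda]$. We have $\|E_\lambda\partial_2^*W^{1/2}\|\leq\sqrt\lambda$ and $\|W^{-1/2}\|\leq2\sqrt n$. Therefore
\[
\mu_c([0,\lambda])^{1/2}=\|E_\lambda s\|_2\leq n^C\bigl(J^{-1/2}+\sqrt\lambda\,J^4\bigr).
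\]
Taking $J=\lceil2\lambda^{-1/9}\rceil$ proves the proposition. \qed

\end{document}
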